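\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[On the variance dependent DKW inequality]{An elementary proof of the
variance dependent Dvoretzky-Kiefer-Wolfowitz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Empirical distribution function, Chernoff bound}

\begin{abstract}
Let $F_m$ be the empirical distribution function of $m$ independent
observations drawn from $F$. Bartl and Mendelson proved that once
$\Delta\geq c_0\frac{\log\log m}{m}$, the estimate
\[ |F_m-F|\leq \sqrt{\Delta F(1-F)} \]
holds at all points where $F(1-F)\geq\Delta$, outside an event of probability
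at most $2\exp(-c_1\Delta m)$. We give a short, self-contained proof, with
explicit constants and for arbitrary $F$. Its only probabilistic ingredients
are Chernoff's bound for a binomial variable and the union bound.
\end{abstract}

\maketitle

\section{Introduction}

Consider independent real random variables $X_1,\dots,X_m$ with a common
distribution function $F$, and write
\[ F_m(t)=\frac1m\,|\{i : X_i\leq t\}| \]
for their \emph{empirical distribution function}. The largest gap between $F_m$
and $F$ is controlled by the \emph{Dvoretzky-Kiefer-Wolfowitz (DKW)} inequality
\cite{DKW}, whose sharp form is due to Massart \cite{Massart}. We recall it for
comparison only.

\begin{theorem}\label{thm:DKW}
If $\Delta>0$, then
$\P\big(\sup_{t\in\R}|F_m(t)-F(t)|>\sqrt\Delta\big)\leq 2\exp(-2\Delta m)$.
\end{theorem}

This bound allows the same error at every $t$, although the standard deviation
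of $F_m(t)$ is $\sigma(t)/\sqrt m$, where
\[ \sigma^2(t)=F(t)(1-F(t)) \]
is small in both tails. Bartl and Mendelson \cite[Theorem 1.2]{BM} showed that
the error can be made proportional to $\sigma(t)$. This note gives a simpler
proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $m\geq2$ and let $\Delta>0$ satisfy
\[ \Delta\geq 400\,\frac{\log\log m}{m}. \]
Outside an event of probability at most $2\exp(-\Delta m/100)$,
\[ |F_m(t)-F(t)|\leq\sigma(t)\sqrt\Delta \]
simultaneously for all $t\in\R$ with $F(t)\in[\Delta,1-\Delta]$, and in
particular for all $t$ with $\sigma^2(t)\geq\Delta$.
\end{theorem}

\begin{remark}
No continuity of $F$ is assumed. It is also shown in \cite{BM} that the
restriction on $\Delta$ and the probability estimate have the correct order; we
do not revisit those lower bounds.
\end{remark}

The earlier proofs known to us follow a common plan. They cut the line into
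about $\log m$ shells on which $\sigma^2(t)$ is constant up to a fixed factor,
and bound the supremum of $|F_m-F|$ over each shell without any logarithmic
loss. That maximal inequality is the substantial step. In \cite{BM} it comes
from Talagrand's concentration inequality, symmetrization and L\'evy's
inequality. Blanchard and Vor\'a\v{c}ek \cite[Theorem 5]{BV} obtain such a local
bound by chaining Bernstein's inequality through all dyadic scales. Reeve
\cite[Theorem 1 and Corollary 3]{Reeve} applies Doob's inequality to an
exponential reverse martingale, and gets much better constants than ours.
Martingale bounds for the weighted empirical process go back further; see
\cite[Chapter 11]{SW}.

Our observation is that this step can be skipped. The assumption on $\Delta$
pays for a union bound over $\log^3m$ points as easily as over $\log m$ points.
With $\log^3m$ points, every $x\in[\frac1m,1]$ can be approximated to within
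$x/\log^2m$. For a uniform sample, the fluctuation on so short an interval is
smaller by a factor of $\log m$ than the fluctuation on $[0,x]$, and that factor
pays for a crude union bound over $m$ intervals.

The tools are old. Controlling the oscillation of $F_m$ by a binomial tail
bound, a grid and monotonicity, at the cost of a logarithm, is the method of
Bahadur \cite{Bahadur}; a finite-sample version appears in \cite{ACG}. Splitting
$[0,x]$ into a long and a short piece is a single step of Kolmogorov's chaining,
and in that respect the closest earlier argument is the one in \cite{BV}. What
we add is the choice of scale for which one step already gives the full theorem.

\vspace{0.5em}
\noindent
As for \emph{notation}, logarithms are natural, $|A|$ is the cardinality of a
finite set $A$, and $f(u-)$ is the left limit of $f$ at $u$.

\section{Proof of Theorem \ref{thm:main}}

Put
\[ \delta=\frac{\Delta}{50}\qquad\text{and}\qquad L=\log m. \]
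The claim is empty if $\Delta>\frac12$, and also if $\delta m\leq1$, since then
$2e^{-\delta m/2}>1$. We may therefore assume that
$\frac1m<\delta\leq\frac1{100}$, so that $L>4$. The hypothesis on $\Delta$ reads
$L^4\leq e^{\delta m/2}$.

Realize the sample as $X_i=Q(U_i)$, where the $U_i$ are independent and uniform
on $(0,1)$ and $Q(u)=\inf\{t:F(t)\geq u\}$. As $Q(u)\leq t$ is equivalent to
$u\leq F(t)$,
\[
F_m(t)-F(t)=D(F(t)),\qquad\text{where}\quad
D(u)=\frac1m\,|\{i:U_i\leq u\}|-u .
\]
We need Chernoff's bound in the following form.

\begin{lemma}\label{lem:chernoff}
If $0\leq a\leq b\leq1$ are integer multiples of $\delta$ and $r\geq1$, then
\[
\P\left(|D(b)-D(a)|>2r\sqrt{\delta(b-a)}\right)\leq2e^{-r\delta m}.
\]
\end{lemma}

\begin{proof}
The case $a=b$ is trivial, so let $p=b-a\geq\delta$. We have
$m(D(b)-D(a))=B-mp$, where $B$ is binomial with parameters $m$ and $p$. For
$|\lambda|\leq1$,
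\begin{equation}\label{eq:mgf}
\E e^{\lambda(B-mp)}\leq e^{mp(e^\lambda-1-\lambda)}\leq e^{\lambda^2mp}.
\end{equation}
By Markov's inequality with $\lambda=\pm\sqrt{\delta/p}$, each of the two tails
has probability at most $e^{\delta m-2r\delta m}\leq e^{-r\delta m}$.
\end{proof}

\noindent
{\bf $\bullet$ The grid.}
Let $\Gamma$ be the set of multiples of $\delta$ in $(0,1]$; thus
$\Gamma\subset[\frac1m,1]$ and $|\Gamma|\leq m$. Sort the points $x\in\Gamma$
into groups according to the value of $\lfloor L^2\log(1/x)\rfloor$, and let
$\pi x$ be the smallest member of the group of $x$. There are at most $L^3+1$
groups, and $xe^{-1/L^2}\leq\pi x\leq x$, whence
\begin{equation}\label{eq:close}
0\leq x-\pi x\leq\frac{x}{L^2}.
\end{equation}

Apply Lemma \ref{lem:chernoff} with $r=1$ to the at most $L^3+1$ pairs
$(0,\pi x)$, and with $r=L$ to the at most $m$ pairs $(\pi x,x)$. Since
$me^{-L\delta m}=e^{-L(\delta m-1)}\leq e^{1-\delta m}$, the probability that
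any of these estimates fails is at most
\[
2(L^3+1)e^{-\delta m}+2me^{-L\delta m}
\leq2(L^3+4)e^{-\delta m}
\leq L^4e^{-\delta m}
\leq e^{-\delta m/2}.
\]
If none fails, then by \eqref{eq:close} every $x\in\Gamma$ satisfies
\begin{equation}\label{eq:grid}
|D(x)|\leq|D(\pi x)|+|D(x)-D(\pi x)|
\leq2\sqrt{\delta x}+2L\sqrt{\frac{\delta x}{L^2}}
=4\sqrt{\delta x}.
\end{equation}

\vspace{0.5em}
\noindent
{\bf $\bullet$ Between the grid points.}
Suppose that \eqref{eq:grid} holds on $\Gamma$. Given $u\in[\Delta,\frac12]$,
choose $x,x+\delta\in\Gamma$ with $x<u\leq x+\delta$. The function $D(v)+v$ is
nondecreasing, so
\[ D(x)-\delta\leq D(u-)\leq D(u)\leq D(x+\delta)+\delta. \]
Using $\delta\leq u/50$, both $|D(u)|$ and $|D(u-)|$ are at most
\[
4\sqrt{\delta(u+\delta)}+\delta
\leq5\sqrt{\delta u}
=\sqrt{\Delta u/2}
\leq\sqrt{\Delta u(1-u)}.
\]
This settles the range $F(t)\in[\Delta,\frac12]$.

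Finally, let $\widetilde D$ be defined like $D$, but from the uniform sample
$(1-U_i)_{i=1}^m$. Then $D(1-u)=-\widetilde D(u-)$, so the same estimate for
$\widetilde D$ settles the range $F(t)\in[\frac12,1-\Delta]$. The two
exceptional events have total probability at most
$2e^{-\delta m/2}=2\exp(-\Delta m/100)$.
\qed

\begin{remark}
The distribution of the sample entered only through \eqref{eq:mgf}, which holds
for any sum $B$ of independent indicators with $\E B=mp$. Hence Theorem
\ref{thm:main} remains true, with the same constants, for independent $X_i$
whose distribution functions differ but have a continuous average $F$: run the
proof with $U_i=F(X_i)$. On the other hand, the argument spends the
$\log\log m$ in the hypothesis. It does not recover Theorem \ref{thm:DKW}, or
the local inequalities of \cite{BV,Reeve}, when $\Delta$ is of order $\frac1m$.
\end{remark}

\end{document}
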